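\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\bar{\mathcal{R}}}
\newcommand{\Q}{\bar{Q}}
\newcommand{\LR}{\mathrm{Lie}^s_{\bar{\mathcal{R}}}}
\newcommand{\HQ}{\mathrm{HQ}}
\newcommand{\B}{\mathrm{Bar}_{\bullet}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title[Quillen homology via fourth powers]{Mod 2 Quillen homology of spectral Lie algebras\\ via a Koszul complex on fourth powers}
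\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mod 2 homology of a spectral Lie algebra is an algebra over a monad that combines a Lie bracket with the unary operations of Behrens. Zhang computed the Quillen homology of the algebras over this monad that arise from configurations in Euclidean space, by finding the differentials in a May-type spectral sequence. We give a short proof of that theorem in which no differential has to be found. For any algebra with zero bracket, the Quillen homology is computed by a Koszul complex on fourth powers. Up to homotopy, this complex is a tensor product of three factors whose homology is classical.
\end{abstract}

\maketitle

\section{Introduction}

The mod 2 homology of a spectral Lie algebra carries a shifted Lie bracket and an action of the algebra $\R$ of unary operations $\Q_j$ constructed by Behrens \cite{behrens}. Antol\'in-Camarena \cite{omar} showed that this structure is governed by a monad $\LR$. The \emph{Quillen homology} of an algebra $\g$ over this monad is
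$$\HQ_{s,t}(\g)=\pi_{s,t}\B(\id,\LR,\g),$$
where $s$ is the simplicial degree and $t$ is the internal degree. It is the $E^2$-page of the bar spectral sequence for topological Quillen homology. Through a theorem of Knudsen \cite{knudsen}, it therefore gives access to the homology of labeled configuration spaces \cite{bhk,zhang}.

The universal examples come from configurations in $\mathbb{R}^n$ with labels in a sphere. They are the $\R$-modules
$$\g_n(x_k)=\Sigma^{-n}\mathrm{Free}_{\R}(\Sigma^{n+k}\F),\qquad 1\leq n<\infty,\quad k\in\mathbb{Z},$$
and their colimit $\g_\infty(x_k)=\Sigma^k\F$, each with the zero bracket. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Zhang {\cite[Theorem 1.1]{zhang}}]\label{main}
Let $k\in\mathbb{Z}$ and $1\leq n\leq\infty$. As a bigraded vector space, $\HQ_{*,*}(\g_n(x_k))$ is the shifted exterior algebra on symbols $\gamma_I\Q_J(x_k)$, where $I=(i_1,\ldots,i_m)$ and $J=(j_1,\ldots,j_r)$ are subject to the following conditions:
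\begin{enumerate}
\item $i_l\geq 2i_{l+1}$ for $l<m$, $\ i_m\geq2$, and $i_1-i_2-\cdots-i_m\leq r$;
\item $0\leq j_l\leq j_{l+1}+1$ for $l<r$, and $0\leq j_r<n$;
\item if $j_1=0$, then $r=1$ or $i_m=2$.
\end{enumerate}
\end{theorem}

Either sequence may be empty, but the alternative $i_m=2$ in (3) requires $I$ to be nonempty. The bidegrees are as follows, with $|I|=i_1+\cdots+i_m$. The symbol $x_k$ lies in bidegree $(0,k)$, the symbol $\Q_j$ takes $(s,t)$ to $(s+1,2t+j-1)$, and $\gamma_I$ takes $(s,t)$ to $(s+|I|+2^m-1,\,2^m(t-1)+1)$. The shifted exterior algebra is nonunital, and its product takes $(s,t)$ and $(s',t')$ to $(s+s'+1,t+t'-1)$.

The difficulty lies in the identity $\Q_0x=[x,x]$, which ties the operations to the bracket. The proof in \cite{zhang}, which is the only one we know of, filters this identity away and then restores it through the differentials of a May-type spectral sequence. The differentials and the permanent cycles are identified using two auxiliary monads, chain-level formulas for iterated higher divided squares, and explicit completion of cycles in the bar complex.

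We keep the identity instead. Let $\h$ be the quotient of a free resolution of $\g$ by the operations $\Q_j$ with $j>0$. We show that $\h$ is weakly equivalent to an abelian Lie algebra when $\g$ has zero bracket. We then show that the Chevalley--Eilenberg complex on \emph{symmetric} powers of $\h$ computes Quillen homology once fourth powers are killed. This gives a closed formula for every algebra with zero bracket. To state it, write $\|x\|=|x|-1$ for the \emph{reduced degree} of an element of internal degree $|x|$, and write $\Phi$ for the functor that doubles reduced degrees.

\begin{theorem}\label{general}
Let $\g$ be a $\LR$-algebra with zero bracket, and let $T_r=\mathrm{Tor}^{\R}_r(\F,\g)$. There are connected simplicial vector spaces $T^+$ and $V^+$ with
$$\pi_rT^+\cong T_r\cong\pi_rV^+\oplus\Phi T_{r-1}\qquad(r\geq1),$$
such that $\HQ_{s,t}(\g)$, for $s\geq0$, is the part of total degree $s+1$ and reduced degree $t-1$ of
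\begin{equation}\label{formula}
\Sym(T_0)/(x^4:x\in T_0)\ \otimes\ \pi_*\Sym(V^+)\ \otimes\ \pi_*\Lambda(\Phi^2T^+).
\end{equation}
Here $\Sym^a(T_0)$, $\pi_r\Sym^a(V^+)$ and $\pi_r\Lambda^b(\Phi^2T^+)$ have total degrees $a$, $r+a$ and $r+5b$ respectively.
\end{theorem}

Theorem \ref{main} follows by listing the generators of the three factors. We use no result of \cite{zhang}. Our inputs are the structure of free $\R$-modules and free $\LR$-algebras, the homology of free Lie algebras, and the homotopy groups of symmetric and exterior powers. All of these are also inputs to Zhang's proof.

Several of the ideas have precedents. Dividing by the unary operations and then applying a Chevalley--Eilenberg complex levelwise is the method of Brantner, Hahn and Knudsen \cite{bhk}, which is also used in \cite{zhang}. The extension of a free Lie algebra by its self-brackets was studied by Levine \cite{levine}. The complex on symmetric powers is dual to that of Lopatkin and Zusmanovich \cite{lz}. Wagemann \cite{wagemann} compared it with the usual complex by spectral sequences, and observed that for the algebra spanned by $x$ and $[x,x]$ its cohomology lies in degrees divisible by four. The proof of Lemma \ref{abelian} imitates Moore's criterion for a space to be a product of Eilenberg--MacLane spaces.

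\subsection{Outline}
Section \ref{prelim} states the inputs and computes the Tor groups of $\g_n(x_k)$. Section \ref{computing} constructs the Koszul complex, proves Theorem \ref{general}, and deduces Theorem \ref{main}.

\subsection{Conventions}
Vector spaces are over $\F$ and graded by reduced degree, which is additive in tensor, symmetric and exterior powers. A \emph{Lie algebra} has a symmetric bracket that adds reduced degrees and satisfies the Jacobi identity. It is \emph{totally isotropic} if $[x,x]=0$ for all $x$. We write $[\h,\h]$ for the linear span of the brackets in $\h$.

The normalized complex of a simplicial vector space $X$ is $N_rX=\bigcap_{i>0}\ker d_i$, with differential $d_0$. The functor $N$ is exact, and $NX$ is a direct sum of shifts of the complexes $\F$ and $\F\xrightarrow{=}\F$. The Dold--Kan correspondence thus gives the following standard facts.
\begin{itemize}
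\item We can write $X=X^0\oplus X^+$, with $X^0$ constant and $X^+$ connected.
\item Every map $\pi_*X\to\pi_*X'$ is induced by a map $X\to X'$, which is unique up to homotopy. In particular weak equivalences are homotopy equivalences, so $\Sym^a$ and $\Lambda^b$ preserve them \cite{dold}.
\item A surjection $X\to X'$ has a section if it is surjective on normalized cycles.
\end{itemize}
The \emph{total homology} of a simplicial nonnegatively graded chain complex is the homology of its total complex. A map induces an isomorphism on total homology if it is a quasi-isomorphism in each simplicial degree, or if it is a weak equivalence in each chain degree.

\section{Preliminaries}\label{prelim}

\subsection{Operations and free algebras}
We use lower indices, $\Q_jx=\Q^{|x|+j}x$. An (allowable) \emph{$\R$-module} is then a graded vector space with linear operations $\Q_j$ for $j\geq0$, such that $\|\Q_jx\|=2\|x\|+j$ and
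\begin{equation}\label{relations}
\Q_a\Q_b=\sum_{0\leq c\leq a-2}\binom{a+b-2c-2}{b-c}\Q_{a+2b-2c}\Q_c\qquad(a\leq b+1).
\end{equation}
These relations preserve the \emph{length} of a monomial, that is, its number of operations. By \cite[Theorem 1.5.1]{behrens}, the free $\R$-module on $x$ has a basis of \emph{basic monomials}
$$\Q_{a_1}\cdots\Q_{a_p}x,\qquad p\geq0,\quad a_l\geq a_{l+1}+2,\quad a_p\geq0.$$

\begin{definition}[{\cite[Definition 6.1]{omar}}]
A \emph{$\LR$-algebra} is an $\R$-module with a Lie bracket such that $\Q_0x=[x,x]$ and $[x,\Q_jy]=0$ for all $x$, $y$ and $j$.
\end{definition}

\begin{proposition}[{\cite[Proposition 7.4]{omar}}]\label{free}
Let $P$ be the free $\LR$-algebra on a vector space $W$. Let $B$ be a Hall basis of the free totally isotropic Lie algebra on $W$, with its elements evaluated as iterated brackets in $P$. Then $P$ is the free $\R$-module on $B$, and $[P,P]$ is contained in the span of $B\cup\Q_0B$.
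\end{proposition}

The last assertion holds because operations are central, and rewriting a bracket of Hall words produces only Hall words and their self-brackets. The cited results are stated in positive degrees. With lower indices, neither the relations nor the axioms refer to the degree of an element. Changing the degrees of the generators therefore only regrades the free objects, and the results hold in all degrees.

\subsection{Tor groups}
Write $T_r(M)=\mathrm{Tor}^{\R}_r(\F,M)$ for the left derived functors of $M\mapsto M/\sum_j\Q_jM$ on the abelian category of $\R$-modules.

Consider $\g_n(x)$ for a generator $x$ of any degree, allowing also the free module $\g_0(x)$. The upper-indexed operations commute with desuspension, so $\Q_j\sigma^{-n}y=\sigma^{-n}\Q_{j-n}y$, which is zero for $j<n$. Hence a basis of $\g_n(x)$ consists of $x$ and the basic monomials with $a_p\geq n$. It follows that $\g_n(x)$ is presented by the relations $\Q_jx=0$ for $j<n$.

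The next lemma is an instance of Priddy's Koszul duality \cite{priddy}; compare \cite[Section 3]{zhang}. We prove it directly, using an algebraic form of the EHP sequence of \cite{behrens}.

\begin{lemma}\label{tor}
For $0\leq n\leq\infty$, the space $T_r(\g_n(x))$ has a basis indexed by the sequences $J=(j_1,\ldots,j_r)$ satisfying condition (2) of Theorem \ref{main}. The element indexed by $J$, denoted $\Q_J(x)$, has reduced degree $2^r\|x\|+\sum_l2^{l-1}j_l$.
\end{lemma}

\begin{proof}
Let $n$ be finite. By (\ref{relations}), $\Q_a\Q_nx=0$ in $\g_n(x)$ for $a<n+2$. So $y\mapsto\Q_nx$ defines the first map in a sequence
$$0\to\g_{n+2}(y)\to\g_n(x)\to\g_{n+1}(x)\to0,$$
which is exact by inspection of the bases. Grade these modules by length, with $x$ in length $0$ and $y$ in length $1$.

We claim that $T_r\g_n(x)$ is concentrated in length $r$, so that $T_r\g_{n+2}(y)$ is concentrated in length $r+1$. This is clear if $r=0$ or $n=0$. It follows in general, by induction on $r$ and then on $n$, from the exactness of
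$$T_r\g_n(x)\to T_r\g_{n+1}(x)\to T_{r-1}\g_{n+2}(y).$$
The maps $T_r\g_{n+2}(y)\to T_r\g_n(x)$ must therefore vanish, and so
$$T_r\g_{n+1}(x)\cong T_r\g_n(x)\oplus T_{r-1}\g_{n+2}(y).$$
The same induction now gives the basis: the first summand accounts for the sequences with $j_r<n$, and the second for those with $j_r=n$. For $n=\infty$, pass to the colimit.
\end{proof}

\subsection{Symmetric and exterior powers}
For a Lie algebra $\h$, define
\begin{equation}\label{delta}
\delta(x_1\cdots x_a)=\sum_{i<j}[x_i,x_j]\,x_1\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots x_a
\end{equation}
on $\Sym(\h)$, where $\Sym^a(\h)$ has chain degree $a$. Then $\delta^2=0$, since terms with two disjoint brackets occur twice and the remaining terms cancel by the Jacobi identity.

For a totally isotropic Lie algebra $L$, the same formula on $\Lambda(L)$ defines the Chevalley--Eilenberg complex $\CE(L)$. If $L$ is free among such algebras, the natural projection
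\begin{equation}\label{freeCE}
\CE(L)\to\F\oplus(L/[L,L])[1]
\end{equation}
is a quasi-isomorphism \cite[Chapter 7]{weibel}. Here $[1]$ denotes chain degree one.

A sequence $I=(i_1,\ldots,i_m)$ of positive integers is \emph{admissible} if $i_l\geq2i_{l+1}$ for $l<m$. Its \emph{excess} is
$$e(I)=i_1-i_2-\cdots-i_m=i_m+\sum_{l<m}(i_l-2i_{l+1}),$$
and the empty sequence has excess $0$. The following theorem is due to Cartan, Bousfield and Dwyer.

\begin{theorem}[{\cite{dwyer}, \cite[Section 3.2]{hm}}]\label{cbd}
Let $X$ be a connected simplicial vector space, and choose a homogeneous basis of $\pi_*X$. Then $\pi_*\Lambda(X)$ is the exterior algebra on classes $\gamma_I\alpha$, where $\alpha\in\pi_rX$ is a basis element and $I$ is admissible with $e(I)\leq r$. The same holds for $\pi_*\Sym(X)$, with the further condition that $I$ is empty or $i_m\geq2$. In both cases $\gamma_I\alpha$ lies in $\pi_{r+|I|}$ of the $2^m$-th power of $X$, and has reduced degree $2^m\|\alpha\|$.
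\end{theorem}

\section{Computing the Quillen homology}\label{computing}

Throughout this section $\g$ is a $\LR$-algebra with zero bracket, and $T_r=T_r(\g)$.

\subsection{Two quotients of the free resolution}

\begin{construction}\label{quotients}
Let $P=\B(\LR,\LR,\g)\to\g$ be the standard free simplicial resolution, and set
$$\h=P\Big/\sum_{j>0}\Q_jP,\qquad L=P\Big/\sum_{j\geq0}\Q_jP.$$
We are dividing by central subspaces, so $\h$ and $L$ are simplicial Lie algebras. We write $\bar x\in L$ for the image of $x\in\h$.
\end{construction}

Fix a simplicial degree and take $B$ as in Proposition \ref{free}. Every basic monomial of length at least two begins with some $\Q_j$ with $j>0$, and the relations preserve length. So $\sum_{j>0}\Q_jP$ is spanned by the basic monomials other than $b$ and $\Q_0b$, for $b\in B$. Thus $\h$ has basis $B\sqcup\Q_0B$, and $L$ is the free totally isotropic Lie algebra, with basis $B$. This has three consequences.
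\begin{enumerate}
\item[(a)] The self-brackets in $\h$ form a central subspace $Z$, with $\h/Z=L$. The map $\bar x\mapsto[x,x]$ is an isomorphism $\Phi L\cong Z$.
\item[(b)] The map $[P,P]\to[\h,\h]$ is an isomorphism, by the last assertion of Proposition \ref{free}.
\item[(c)] We have $\pi_rL=T_r$, because $P$ is also a resolution of $\g$ by free $\R$-modules. Moreover $L/[L,L]$ is the space of indecomposables of $P$, which is $\B(\id,\LR,\g)$.
\end{enumerate}

\begin{lemma}\label{abelian}
There is a weak equivalence of simplicial vector spaces $\rho:\h\to V$ that vanishes on $[\h,\h]$. Moreover $T_r\cong\pi_rV\oplus\Phi T_{r-1}$, where $T_{-1}=0$.
\end{lemma}

\begin{proof}
Since $\g$ has zero bracket, $[P,P]$ lies in the kernel of $P\to\g$, which is acyclic. By (b), the inclusion $[\h,\h]\to\h$ factors through this kernel, so it is zero on homotopy groups. Hence $\pi_*\h\to\pi_*(\h/[\h,\h])$ is injective. Choose a retraction, and realize it by a map $\h/[\h,\h]\to V$, where $V$ is any simplicial vector space with $\pi_*V=\pi_*\h$. The composite $\h\to V$ is the required $\rho$.

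As $Z\subset[\h,\h]$, the map $\pi_*Z\to\pi_*\h$ is zero too. By (a) and (c), the long exact sequence of $Z\to\h\to L$ therefore breaks into short exact sequences
\[0\to\pi_r\h\to T_r\to\Phi T_{r-1}\to0.\qedhere\]
\end{proof}

\subsection{The Koszul complex on fourth powers}
Let $C=(\Sym(\h),\delta)$ be the simplicial chain complex given by (\ref{delta}). Let $A\subset C$ be the subalgebra generated by $Z$ and the squares $x^2$ for $x\in\h$. Although $\delta$ is not a derivation of $C$, we do have
\begin{equation}\label{leibniz}
\delta(ac)=\delta(a)c+a\,\delta(c)\qquad(a\in A,\ c\in C).
\end{equation}
It suffices to check this when $a$ is a generator. The brackets between a factor of $a$ and a factor of $c$ then vanish if $a\in Z$, and occur in equal pairs if $a=x^2$. Since $\delta Z=0$ and $\delta(x^2)=[x,x]$, it follows that $A$ is a simplicial differential graded algebra.

In a fixed simplicial degree, $C$ is a free $A$-module on the squarefree monomials in $B$, and
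$$A=\bigotimes_{b\in B}\F[b^2,z_b],\qquad z_b=[b,b].$$
On each factor, $\delta(b^{4i+2}z_b^j)=b^{4i}z_b^{j+1}$ and $\delta(b^{4i}z_b^j)=0$. So $H_*(A)=\F[b^4:b\in B]$. The map $x\mapsto x^4$ is additive, and it takes $z=[x,x]$ to the boundary $z^4=\delta(x^2z^3)$. We thus obtain isomorphisms
\begin{equation}\label{HA}
U:=\Phi^2L\cong H_4(A),\quad\bar x\mapsto[x^4],\qquad\text{and}\qquad\Sym(U)\cong H_*(A),
\end{equation}
which commute with the simplicial operators. Next we choose representing cycles simplicially.

\begin{lemma}\label{section}
There is a map of simplicial vector spaces $\theta:U\to A\cap\Sym^4(\h)$ such that $\theta(\bar x)\in x^4+\delta A$ for all $x\in\h$.
\end{lemma}

\begin{proof}
Let $Y$ be the simplicial vector space of $\delta$-cycles in $A\cap\Sym^4(\h)$. We want a section of the surjection $Y\to H_4(A)\cong U$, so it is enough to lift normalized cycles. In simplicial degree $0$ there is nothing to prove.

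Let $\bar u\in L$ be homogeneous of positive simplicial degree, with all faces zero. Lift it to $u\in\h$ with $d_iu=0$ for $i>0$. Then $z=d_0u$ lies in $Z$, say $z=[x,x]$. The element
$$w=u^4+\delta\big(u^2\cdot s_0(x^2z)\big)\in Y$$
maps to $\bar u$. The faces commute with $\delta$ and with products, so $d_iw=0$ for $i>0$, and
\[d_0w=z^4+\delta(x^2z^3)=0.\qedhere\]
\end{proof}

\begin{construction}
Let $D$ be a graded commutative algebra with a differential $\delta$, not necessarily a derivation. Let $f:X\to D_4$ be a linear map such that multiplication by each $f(u)$ commutes with $\delta$. The \emph{Koszul complex} $K(D,f)$ is $D\otimes\Lambda(X)$, with $X$ in chain degree $5$ and with differential
$$c\otimes u_1\cdots u_b\ \longmapsto\ \delta c\otimes u_1\cdots u_b+\sum_if(u_i)c\otimes u_1\cdots\widehat{u_i}\cdots u_b.$$
For simplicial $D$, $X$ and $f$ we apply this construction levelwise.
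\end{construction}

By (\ref{leibniz}), the complexes $K(A,\theta)$ and $K(C,\theta)$ are defined. The projection $C\to\CE(L)$ kills the augmentation ideal of $A$. So it extends to a simplicial chain map $K(C,\theta)\to\CE(L)$ that is zero on $C\otimes\Lambda^{>0}(U)$.

\begin{proposition}\label{koszul}
The map $K(C,\theta)\to\CE(L)$ is a quasi-isomorphism in each simplicial degree.
\end{proposition}

\begin{proof}
Fix a simplicial degree. Give $\Sym(U)$ the zero differential, with $U$ in chain degree $4$. By (\ref{HA}), $\theta$ extends to a quasi-isomorphism of algebras $\Sym(U)\to A$. Filtering by exterior degree shows that $K(\Sym(U),\id)\to K(A,\theta)$ is a quasi-isomorphism. The source is the usual Koszul resolution of $\F$. Hence the augmentation $K(A,\theta)\to\F$ is a quasi-isomorphism.

Let $F_p\subset K(C,\theta)$ be the span over $A\otimes\Lambda(U)$ of the squarefree monomials in $B$ of degree at most $p$. For such a monomial $\mu$ we have $\delta\mu\in\Sym^{\leq p-1}(\h)\subset F_{p-1}$. So by (\ref{leibniz}) each $F_p$ is a subcomplex, and
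$$F_p/F_{p-1}\cong K(A,\theta)\otimes\Lambda^p(L).$$
Filter $\CE(L)$ by the subcomplexes $\Lambda^{\leq p}(L)$. On the $p$-th graded pieces, our map is the augmentation tensored with $\Lambda^p(L)$, which is a quasi-isomorphism. Both filtrations are finite in each chain degree, and the result follows.
\end{proof}

\subsection{Algebras with zero bracket}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\rho:\h\to V$ from Lemma \ref{abelian}, and give $\Sym(V)$ the zero differential. Since $\rho$ kills brackets, $\Sym(\rho):C\to\Sym(V)$ is a chain map. In particular it kills $\delta A$, so $f=\Sym(\rho)\circ\theta$ is given by $f(\bar x)=\rho(x)^4$. We have maps of simplicial chain complexes
$$\F\oplus\B(\id,\LR,\g)[1]\ \longleftarrow\ \CE(L)\ \longleftarrow\ K(C,\theta)\ \longrightarrow\ K(\Sym(V),f).$$
The first two are quasi-isomorphisms in each simplicial degree, by (\ref{freeCE}) together with (c), and by Proposition \ref{koszul}. The third is a weak equivalence in each chain degree, because $\rho$ is a weak equivalence. It remains to identify the total homology of $K(\Sym(V),f)$ with (\ref{formula}).

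This total homology depends only on the homotopy class of $f:U\to\Sym^4(V)$. Indeed, let $H:U\otimes\F[\Delta^1]\to\Sym^4(V)$ be a homotopy from $f$ to $f'$. The two end inclusions of $U$ induce maps
$$K(\Sym(V),f)\to K(\Sym(V),H)\leftarrow K(\Sym(V),f'),$$
and these are weak equivalences in each chain degree.

Next, $f$ is zero on $\pi_r$ for $r>0$. To see this, note that $\rho$ factors through $L$. So $f$ takes a normalized cycle to $v^4$, where all faces of $v\in V$ vanish. For $r>0$, the element $s_0(v)\,s_1(v)^3$ has $d_1$-face $v^4$, and its other faces are zero. Thus $v^4$ is a boundary.

Write $U=U^0\oplus U^+$ and $V=V^0\oplus V^+$, with constant and connected summands. We have $V^0=\pi_0\h=\pi_0L=T_0$ and $U^0=\Phi^2T_0$, and $U^+=\Phi^2T^+$ for $T^+=L^+$. By the previous paragraph, $f$ is homotopic to the map $f'$ that vanishes on $U^+$ and restricts on $U^0$ to
$$f_0:\Phi^2T_0\to\Sym^4(T_0),\qquad x\mapsto x^4.$$
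For this map,
$$K(\Sym(V),f')=K(\Sym(T_0),f_0)\otimes\Sym(V^+)\otimes\Lambda(\Phi^2T^+),$$
with zero chain differential on the last two factors. The first factor is constant. Its homology is $\Sym(T_0)/(x^4)$, because the fourth powers of a basis form a regular sequence. The Eilenberg--Zilber and K\"unneth theorems now give (\ref{formula}). Lemma \ref{abelian} gives the stated description of $\pi_*V^+$.
\end{proof}

\subsection{The universal case}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to $\g=\g_n(x)$ with $x=x_k$. Lemma \ref{tor} gives a basis $\{\Q_J(x)\}$ of $T_r$, and shows that $T_r$ is finite-dimensional in each degree. Since $n\geq1$, prefixing a zero is a bijection from the basis of $T_{r-1}$ to the basis elements of $T_r$ with $j_1=0$, and it doubles reduced degrees. As $T_r\cong\pi_rV^+\oplus\Phi T_{r-1}$, we conclude that $\pi_rV^+$ has a basis indexed by the $\Q_J(x)$ with $j_1>0$, for each $r\geq1$.

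Use the bigrading $(s+1,t-1)$. The shifted exterior algebra then becomes the augmentation ideal of an ordinary exterior algebra, in which $\gamma_I\Q_J(x)$ has bidegree
\begin{equation}\label{bidegree}
\big(r+|I|+2^m,\ 2^m\|\Q_J(x)\|\big).
\end{equation}
We divide the generators in Theorem \ref{main} into three families, one for each factor of (\ref{formula}).

\smallskip
\emph{First family: $J=\emptyset$ or $J=(0)$.} Here $I$ is empty, since otherwise $e(I)\geq i_m\geq2>r$. The two generators $x$ and $\Q_0(x)$ have bidegrees $(1,\|x\|)$ and $(2,2\|x\|)$. The exterior algebra on them is additively $\F[x]/(x^4)$, which is the first factor.

\smallskip
\emph{Second family: $j_1>0$.} By Theorem \ref{cbd}, these symbols are exactly the exterior generators of $\pi_*\Sym(V^+)$, and the bidegrees of those generators are given by (\ref{bidegree}).

\smallskip
\emph{Third family: $j_1=0$, $r\geq2$ and $i_m=2$.} Write $\Q_J(x)=\Q_0\alpha$, where $\alpha$ runs through the basis of $T_{r-1}=\pi_{r-1}T^+$. Define $I'=(i'_1,\ldots,i'_{m-1})$ by
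$$i'_l=i_l-3\cdot2^{m-1-l}.$$
For $m\geq2$ we have
$$i_l-2i_{l+1}=i'_l-2i'_{l+1}\quad(l<m-1),\qquad i_{m-1}-2i_m=i'_{m-1}-1,\qquad e(I)=e(I')+1.$$
For $m=1$, the sequence $I=(2)$ is allowed because $r\geq2$, and $I'$ is empty. Hence $I\mapsto I'$ is a bijection from the admissible sequences ending in $2$ of excess at most $r$ to all admissible sequences of excess at most $r-1$.

By Theorem \ref{cbd}, this matches the third family with the exterior generators $\gamma_{I'}(\Phi^2\alpha)$ of $\pi_*\Lambda(\Phi^2T^+)$. Since $|I|=|I'|+3\cdot2^{m-1}-1$, such a generator has bidegree
$$\big(r-1+|I'|+5\cdot2^{m-1},\ 2^{m-1}\cdot4\|\alpha\|\big)=\big(r+|I|+2^m,\ 2^m\|\Q_0\alpha\|\big),$$
in agreement with (\ref{bidegree}).

\smallskip
By condition (3), the three families exhaust the generators. This proves the theorem.
\end{proof}

\begin{remark}
The proof explains the exceptional cases in condition (3). The symbol $\Q_0(x_k)$ corresponds to the square of $x_k$ in $\Sym(T_0)$. For $\alpha$ of positive simplicial degree, the symbol $\gamma_2\Q_0\alpha$ corresponds to the Koszul generator attached to $\alpha^4$, which gives a homology class because $\alpha^4$ is already a simplicial boundary.
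\end{remark}

\begin{thebibliography}{BHK}

\bibitem[AC]{omar} O.~Antol\'in-Camarena, \emph{The mod 2 homology of free spectral Lie algebras}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1611.08771.

\bibitem[Be]{behrens} M.~Behrens, \emph{The Goodwillie tower and the EHP sequence}, Mem. Amer. Math. Soc. 218 (2012), no.~1026.

\bibitem[BHK]{bhk} L.~Brantner, J.~Hahn and B.~Knudsen, \emph{The Lubin--Tate theory of configuration spaces: I}, J. Topol. 17 (2024).

\bibitem[Do]{dold} A.~Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958), 54--80.

\bibitem[Dw]{dwyer} W.~G.~Dwyer, \emph{Homotopy operations for simplicial commutative algebras}, Trans. Amer. Math. Soc. 260 (1980), 421--435.

\bibitem[HM]{hm} R.~Haugseng and H.~Miller, \emph{On a spectral sequence for the cohomology of infinite loop spaces}, Algebr. Geom. Topol. 16 (2016); arXiv:1302.1816.

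\bibitem[Kn]{knudsen} B.~Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. 22 (2018), 4013--4066.

\bibitem[Le]{levine} J.~Levine, \emph{Labeled binary planar trees and quasi-Lie algebras}, Algebr. Geom. Topol. 6 (2006), 935--948.

\bibitem[LZ]{lz} V.~Lopatkin and P.~Zusmanovich, \emph{Commutative Lie algebras and commutative cohomology in characteristic 2}, arXiv:1907.03690.

\bibitem[Pr]{priddy} S.~B.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem[Wa]{wagemann} F.~Wagemann, \emph{Spectral sequences for commutative Lie algebras}, arXiv:1908.06764.

\bibitem[We]{weibel} C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem[Zh]{zhang} A.~Y.~Zhang, \emph{Quillen homology of spectral Lie algebras with application to mod $p$ homology of labeled configuration spaces}, arXiv:2110.08428.

\end{thebibliography}

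\end{document}
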